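# Dynamics of arbitrary endomorphisms of algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byszewski, Cornelissen and Houben found a formula for the number of fixed points of the iterates of an endomorphism of an algebraic group, assuming that these numbers are finite and that the ground field is $\overline{\mathbf F}_p$. We remove both assumptions, counting connected components when the fixed groups are infinite. We also settle their two open problems on FAD-systems, which concern natural boundaries and orbit counting.

## 1. Introduction

### 1.1 Fixed points

Let $\sigma$ be an endomorphism of an algebraic group $G$ over an algebraically closed field $K$ of characteristic $p>0$. Write $G_{\sigma^n}$ for the group of fixed points of $\sigma^n$, and put
$$\sigma_n=\sigma_n(G):=\#\pi_0(G_{\sigma^n}).$$
If all these groups are finite, $\sigma$ is called *confined*, and $\sigma_n$ is the number of fixed points of $\sigma^n$. A *gcd sequence* of period $m$ is a sequence whose $n$-th term depends only on $\gcd(n,m)$.

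The main theorem of Byszewski, Cornelissen and Houben [BCH, §8.2] is formula (1.1) below, with $k_n=0$, for confined $\sigma$ and $K=\overline{\mathbf F}_p$. They ask whether it holds over every $K$ [BCH, §14.2]. The obstacle is the vector group $\mathbf G_a^r$, for which they report a verification when $r=2$. Two examples show what happens when their hypotheses are dropped.

1. Let $G=\mathbf G_a$ and $\sigma(x)=\theta(x+x^p)$ with $\theta$ transcendental. Then $\sigma_n=p^n$, but no specialisation of $\theta$ to $\overline{\mathbf F}_p$ has this count.
2. Let $G=\mathbf G_m^2$ and $\sigma(x,y)=(xy,y)$. Then $\sigma_n=n|n|_p$, although $\sigma$ is trivial on a subtorus and on the quotient by it. So a polynomial factor appears, and $\sigma_n$ is no longer multiplicative in exact sequences.

Our main result has no hypothesis on $G$, $\sigma$ or $K$ beyond those in the first sentence.

**Theorem A** (proved in §6.3). *For every endomorphism $\sigma$ of an algebraic group $G$ over $K$,*
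$$\sigma_n=|d_n|\,c^n\,r_n\,n^{k_n}\,|n|_p^{s_n}\,p^{-t_n|n|_p^{-1}}\qquad(n\ge1).\tag{1.1}$$
*Here $d_n=\det(A^n-1)$ for an integral matrix $A$ with no root of unity as an eigenvalue, and $c\in p^{\mathbf Z_{\ge0}}$. The numbers $r_n\in\mathbf Q_{>0}$ and $k_n,s_n,t_n\in\mathbf Z_{\ge0}$ form gcd sequences, the last two of period coprime to $p$. The parameters can be chosen so that $(k_n)$ is identically zero if $\sigma$ is confined, and also if $(s_n)$ is identically zero.*

The sequence $(\dim G_{\sigma^n})$ is a gcd sequence (§2.2). Hence the number of *isolated* fixed points of $\sigma^n$ is also of the form (1.1), with $r_n$ allowed to vanish.

We can say exactly which pairs $(c,(t_n))$ occur. Let $\Phi_j$ be the $j$-th cyclotomic polynomial, and $o(j)$ the multiplicative order of $p$ modulo $j$. Call $(a,(t_n))$ *admissible* if $a\in\mathbf Z_{\ge0}$ and $t_n=\sum_{j\mid n}w_j$, where $w_j=0$ for $p\mid j$ and for all large $j$, and
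$$w_j\in o(j)\mathbf Z,\qquad 0\le w_j\le a\deg\Phi_j\qquad(p\nmid j).$$

**Theorem B** (proved in §4 and §6.3).

1. *In Theorem A one can take $c=p^a$ with $(a,(t_n))$ admissible.*
2. *The fixed point counts of confined endomorphisms of connected unipotent groups over $K$ are exactly the sequences $p^{an-t_n|n|_p^{-1}}$ with $(a,(t_n))$ admissible. Each is attained on a vector group by an endomorphism defined over $\mathbf F_p$.*
3. *Every confined endomorphism over $K$ has the same fixed point count as some confined endomorphism of an algebraic group over $\overline{\mathbf F}_p$.*

In the confined case we follow the reduction of [BCH] to five types of groups, and use their results for four of the types. For vector groups we use Anderson's module of additive functions [An]. The closest earlier result is due to Maurischat [Ma]. For Anderson modules of generic characteristic, he showed that this module has finite rank and that the rank gives the size of the torsion at almost all primes. Proposition 3.1 extends this to all confined endomorphisms and adds a bound at the remaining primes; the use of Frobenius twists of a single polynomial is as in [Ma].

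Removing confinedness requires a structure theorem (Theorem 5.3). It says that a group with dense periodic points has a confined normal subgroup with a quasi-unipotent quotient.

### 1.2 Zeta function

Following [BCH], a *FAD-system* is a self-map $f$ of a set for which the number of fixed points of $f^n$ is $f_n=|\det(A^n-1)|\,c^n\,h(n)$, where
$$h(n)=r_n\prod_{p\in S}|n|_p^{s_{p,n}}\,p^{-t_{p,n}|n|_p^{-1}}.\tag{1.2}$$
Here $A$ is as above, $c>0$, and $S$ is a finite set of primes. The numbers $r_n>0$ and $s_{p,n},t_{p,n}\ge0$ form real gcd sequences, the last two of period coprime to $p$.

We say that such a count, or a sequence (1.1), is *distorted* if the exponents $s$ and $t$ are not all zero. It is *hyperbolic* if no eigenvalue $\xi$ of $A$ has modulus $1$. Put $\Lambda=c\prod_\xi\max(1,|\xi|)$.

**Theorem C** (proved in §7). *Let $(a_n)$ be the fixed point count of a FAD-system, or the sequence $(\sigma_n)$ with parameters chosen as in Theorem A. Put $\zeta(z)=\exp\sum a_nz^n/n$. If $(a_n)$ is not distorted, a power of $\zeta$ is rational. Otherwise the circle $|z|=1/\Lambda$ is a natural boundary for $\zeta$, even for meromorphic continuation.*

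In [BCH, §11.3] the natural boundary is obtained for hyperbolic systems with integral $t_{p,n}$, using a criterion from [BGNS]. The general case is posed in [BCH, §14.1]. Baril Boudreau, Holmes and Nguyen [BHN] removed hyperbolicity for algebraic perturbing factors of height $o(n)$, which settled the case of abelian varieties raised in [BC]. That height condition excludes the factor $p^{-t_n|n|_p^{-1}}$. We locate singularities through Fourier coefficients, a device going back to Hecke [He].

### 1.3 Orbit counting

Let $\pi_f(N)$ be the number of periodic orbits of length at most $N$. Let $\mathcal L_f$ be the set of accumulation points of the sequence $N\pi_f(N)/\Lambda^N$.

**Theorem D** (proved in §8). *For a hyperbolic distorted FAD-system with $\Lambda>1$, the set $\mathcal L_f$ is a Cantor set of box dimension zero.*

By [BCH, §12.5], $\mathcal L_f$ is finite in the hyperbolic undistorted case and contains an interval in the nonhyperbolic case. In the situation of Theorem D it was known to be the union of a Cantor set and a finite set when $\#S=1$ and $t_{p,n}=0$. The other cases were left open in [BCH, §14.1].

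### Notations and conventions

Algebraic groups are smooth and are identified with their $K$-points. Subgroups are closed and reduced. A subgroup is *stable* if $\sigma$ maps it into itself. We write $G^0$ for the identity component, $G_{\rm der}$ for the derived subgroup, and $\operatorname{Per}(G)=\bigcup_nG_{\sigma^n}$.

## 2. Preliminaries

In this section, we record the results that we quote and two elementary observations.

### 2.1 Known results

**(Q1)** If $G$ is connected and $G_\sigma$ is finite, then $x\mapsto x^{-1}\sigma(x)$ is surjective (Lang–Steinberg; see [BCH, §4.4]). Consequently, if $\sigma$ is confined on a connected stable normal subgroup $N$ of an algebraic group $G$, then
$$1\to N_{\sigma^n}\to G_{\sigma^n}\to(G/N)_{\sigma^n}\to1\tag{2.1}$$
is exact. In particular, confinedness passes to quotients by connected stable normal subgroups.

**(Q2)** For a confined surjective endomorphism of a torus, an abelian variety or a semisimple group over $K$, formula (1.1) holds with $k_n=t_n=0$ [BCH, §§5.1, 5.3, 6.6].

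**(Q3)** A surjective endomorphism of a semisimple group is confined if and only if its differential is nilpotent. It then stabilises a Borel subgroup and a maximal torus in it. Confinedness and the fixed point count can be read off from the induced map on the root datum ([St, §§10–11], [BCH, §4.6 and Ch. 6]).

**(Q4)** A connected group $G$ has a largest connected affine subgroup $G_{\rm aff}$. It is normal, and $G/G_{\rm aff}$ is an abelian variety. Moreover $G=G_{\rm aff}G_{\rm ant}$ for a central subgroup $G_{\rm ant}$, which in characteristic $p$ is semiabelian [Br, Prop. 2.2 and §3.1].

### 2.2 Two observations

Sequences of the form (1.1) are closed under products, and the condition on the period of $(s_n)$ can always be arranged. Indeed, let $(s_n)$ have period $m$, and put $s'_n=s_{p^vn}$ with $v=\operatorname{ord}_pm$. Then $(s'_n)$ has period coprime to $p$. Since $s'_n=s_n$ for $p^v\mid n$, the quotient $|n|_p^{s_n-s'_n}$ is a gcd sequence.

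The connected groups $(G_{\sigma^n})^0$ increase with respect to divisibility, so there is a largest one, $F=(G_{\sigma^m})^0$. Since $G_{\sigma^n}\cap G_{\sigma^m}=G_{\sigma^{\gcd(n,m)}}$, we have
$$(G_{\sigma^n})^0=(G_{\sigma^{\gcd(n,m)}})^0.\tag{2.2}$$
The map $\sigma$ is confined exactly when $F=1$. Every periodic point lies in some $G_{\sigma^{mk}}$, and therefore normalises $F$.

## 3. Endomorphisms of vector groups

In this section, $\sigma$ is a confined endomorphism of $V=\mathbf G_a^r$, and $P$ runs over the monic irreducible polynomials in $\mathbf F_p[t]$ other than $t$. Each $P$ divides some $t^n-1$, so $P(\sigma)$ is an isogeny.

### 3.1 The size of the torsion

**Proposition 3.1.** *There are integers $a\ge0$ and $0\le e_P\le a$, with $e_P=0$ for almost all $P$, such that*
$$\#\ker P(\sigma)=p^{(a-e_P)\deg P}.$$

*Proof.* Let $M=\operatorname{Hom}(V,\mathbf G_a)$, and let $\phi(m)=m^p$ for $m\in M$. The elements $\phi^kx_i$, where $x_1,\dots,x_r$ are the coordinates, form a $K$-basis of $M$. Make $M$ a $K[t]$-module by $tm=m\circ\sigma$. Then $\phi(gm)=g^{(1)}\phi(m)$, where $g^{(i)}$ is obtained from $g\in K[t]$ by raising its coefficients to the power $p^i$.

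Diagonalising the matrix of $P(\sigma)$ over the twisted polynomial ring $K\langle\phi\rangle$, as in [BCH, §5.2], gives
$$\deg P(\sigma)=p^{\dim_KM/PM}.$$
The order of $\ker P(\sigma)$ is a power of $p^{\deg P}$, because the kernel is a vector space over $\mathbf F_p[t]/(P)$. This order is at most $\deg P(\sigma)$, with equality when $P(d\sigma)$ is invertible, which holds for almost all $P$. So it suffices to find $a$ such that $\dim M/PM\le a\deg P$ for all $P$, with equality for almost all $P$.

Let $M^{\le j}$ be the $K$-span of the $\phi^kx_i$ with $k\le j$, and put $M_j=K[t]M^{\le j}$. There is an integer $E$ with $tM^{\le j}\subseteq M^{\le j+E}$ for all $j$. If $M_j$ has rank $\rho$, then $M^{\le j}$ contains $\rho$ elements that are independent over $K[t]$. Hence
$$\rho(N+1)\le\dim M^{\le j+NE}=r(j+NE+1)$$
for every $N$, and so $\rho\le rE$. Thus the rank of $M_j$ takes a constant value $a$ for $j\ge j_0$, say.

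Since $P(\sigma)$ is surjective, $P$ is injective on $M$. The module $M_j$ is finitely generated, so $\dim M_j/PM_j=a\deg P$ for $j\ge j_0$. Passing to the direct limit gives $\dim M/PM\le a\deg P$.

Choose $g\ne0$ in $K[t]$ that kills $M_{j_0+1}/M_{j_0}$. As $K$ is perfect, $M_{j+1}=M_0+\phi M_j$, so $\phi$ maps $M_j/M_{j-1}$ onto $M_{j+1}/M_j$. Therefore $g^{(i)}$ kills $M_{j_0+i+1}/M_{j_0+i}$ for every $i\ge0$.

Almost every $P$ is coprime to $g$. Since $P^{(i)}=P$, such a $P$ is coprime to every $g^{(i)}$, and so acts bijectively on $M/M_{j_0}$. The snake lemma then gives $M/PM\cong M_{j_0}/PM_{j_0}$, which has dimension $a\deg P$. ∎

**Corollary 3.2.** *We have $\sigma_n=p^{an-t_n|n|_p^{-1}}$ for an admissible pair $(a,(t_n))$.*

*Proof.* Orders of kernels multiply under composition of isogenies, and each $P$ dividing $t^n-1$ does so with multiplicity $|n|_p^{-1}$. Hence
$$\log_p\sigma_n=an-|n|_p^{-1}\sum_{P\mid t^n-1}e_P\deg P.$$
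For $p\nmid j$, the polynomial $\Phi_j$ is a product of distinct irreducibles of degree $o(j)$. Take $w_j=o(j)\sum_{P\mid\Phi_j}e_P$. ∎

### 3.2 Realisation

**Proposition 3.3.** *Every admissible pair arises from a confined endomorphism of a vector group defined over $\mathbf F_p$.*

*Proof.* An admissible pair comes from some family $(a,(e_P))$ as in Proposition 3.1. These families add under products of groups, so it suffices to realise $a=1$ with $e_P=1$ on a given finite set of primes and $e_P=0$ elsewhere.

Let $g=t^r+g_{r-1}t^{r-1}+\dots+g_0$ be the product of $t$ and the given primes, and define
$$\sigma(x_0,\dots,x_{r-1})=\Bigl(x_1,\dots,x_{r-1},\;x_0^p-\sum_{i<r}g_ix_i\Bigr).$$
In $M$ we have $\phi^kx_i=g^kt^ix_0$. Hence $g(\sigma)$ is the Frobenius, and $M$ is free of rank one over $K[t]$. The characteristic polynomial of $d\sigma$ is $g$.

If $P\nmid g$, then $P(\sigma)$ is a separable isogeny of degree $p^{\deg P}$. If $P\mid g$, then $P(\sigma)$ is injective on points, because the Frobenius is. ∎

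## 4. Confined endomorphisms

In this section, we prove Theorems A and B for confined endomorphisms.

**Proposition 4.1.** *If $\sigma$ is confined, then (1.1) holds with $k_n=0$, $c=p^a$ and $(a,(t_n))$ admissible.*

*Proof.* Replacing $G$ by $\sigma^N(G)$ for large $N$, we may assume that $\sigma$ is surjective. It then has finite kernel, and maps each connected stable subgroup onto itself. So the series
$$G\supseteq G^0\supseteq G_{\rm aff}\supseteq R\supseteq R_u\supseteq1$$
is stable, where $R$ and $R_u$ are the radical and the unipotent radical of $G_{\rm aff}$.

Refine the last step by the derived series of $R_u$, and refine each resulting commutative quotient $U$ by the subgroups $p^iU$. The successive quotients are a finite group, an abelian variety, a semisimple group, a torus, and vector groups [Se, VII, Prop. 11]. By (2.1), $\sigma_n(G)$ is the product of the counts on these quotients.

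A finite group contributes a gcd sequence, and the other factors are given by (Q2) and Corollary 3.2. Admissibility is preserved by adding pairs and by increasing $a$. ∎

*Proof of Theorem B(2) and B(3).* For a connected unipotent group, only vector groups occur in the series above. So (2) follows from Corollary 3.2 and Proposition 3.3.

For (3), it suffices to treat each quotient and take the product. Finite groups and tori descend to $\mathbf F_p$ together with their endomorphisms, and vector groups are covered by (2). For a semisimple group, the existence and isogeny theorems [Sp, 10.1.1 and 9.6.5] realise the same root datum and the same map on it over $\overline{\mathbf F}_p$. Now apply (Q3).

An abelian variety $B$ and its endomorphism extend to an abelian scheme over a finitely generated $\mathbf F_p$-subalgebra of $K$. After inverting an element of that algebra, all geometric fibres have the same $p$-rank. Extend a homomorphism from the algebra to $\overline{\mathbf F}_p$ to a place of $K$ with values in $\overline{\mathbf F}_p$, and let $B_0$ be the special fibre over its valuation ring.

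The scheme $B[N]$ is finite and flat over this ring, and $K$ is algebraically closed. Hence reduction maps $B[N](K)$ onto $B_0[N](\overline{\mathbf F}_p)$. These groups have the same order, so reduction is a $\sigma$-equivariant isomorphism of torsion subgroups. All periodic points on either side are torsion, and so the counts agree. ∎

## 5. A structure theorem for groups with dense periodic points

In this section, we assume that $\operatorname{Per}(G)$ is dense in $G$. In particular, $\sigma$ is surjective.

### 5.1 A descending series

For a stable subgroup $H$, let $[H,\sigma^k]$ be the closed subgroup generated by the elements $L_k(h)=h^{-1}\sigma^k(h)$, $h\in H$. It is stable, and it is normal in $H$ because
$$g^{-1}L_k(h)g=L_k(hg)L_k(g)^{-1}.$$
The map $\sigma^k$ is trivial on the quotient, and $[H,\sigma^k]$ is connected if $H$ is. These groups decrease with respect to divisibility of $k$. So they equal a fixed group $D(H)$ for all sufficiently divisible $k$.

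**Lemma 5.1.** *If $H$ is normal in $G$, so is $D(H)$. If $H$ has dense periodic points, so do $D(H)$ and $H_{\rm der}$.*

*Proof.* If $H$ is normal, then $G_{\sigma^k}$ normalises $[H,\sigma^k]$. So the normaliser of $D(H)$ contains the dense subgroup $\operatorname{Per}(G)$.

For the second claim, the elements $L_k(h)$ and $[h,h']$ with $h,h'\in\operatorname{Per}(H)$ are periodic. By continuity, they generate dense subgroups of $[H,\sigma^k]$ and $H_{\rm der}$ respectively. ∎

Let $C(H)$ be the final term of the series $H^0\supseteq D(H^0)\supseteq D(D(H^0))\supseteq\cdots$. It is connected and stable, and $C(H)=[C(H),\sigma^k]$ for every $k$.

### 5.2 Perfect groups

The next lemma does not use the density assumption.

**Lemma 5.2.** *Let $\sigma$ be a surjective endomorphism of a connected group $G=G_{\rm der}$. Then $G$ is affine. If $\sigma$ is confined on the quotient $\overline G$ of $G$ by its radical, it is confined on $G$.*

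*Proof.* By (Q4), $G$ is affine. Its reductive quotient is perfect, hence semisimple, so its radical is unipotent. Thus every torus of $G$ embeds in $\overline G$ as a closed subgroup scheme.

The quotient of $G$ by the subgroup generated by all tori is unipotent and perfect, hence trivial. So there are tori $T_1,\dots,T_N$ for which the multiplication map $\mu\colon T_1\times\dots\times T_N\to G$ is surjective [Bo, Prop. 2.2].

By (Q3), some $\sigma^j$ has zero differential on $\overline G$, and so pulls $K[\overline G]$ back into its subring of $p$-th powers. Fix $e\ge1$ and put $\psi=\sigma^{je}$. Then $\psi^*K[\overline G]\subseteq K[\overline G]^{p^e}$.

Let $f\in K[G]$. On the torus $\psi(T_i)$, the function $f$ agrees with a function pulled back from $\overline G$. Hence $\psi^*f$ restricts to a $p^e$-th power on each $T_i$. Since $\psi$ is a homomorphism and $K$ is perfect, it follows that $\mu^*\psi^*f=y^{p^e}$ for some $y$ in the function field $L$ of $T_1\times\dots\times T_N$.

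The field $L$ is finitely generated over $E=\mu^*K(G)$. So there is an integer $e_0$, depending only on $\mu$, such that $y^{p^{e_0}}\in E$ for every $y\in L$ that is purely inseparable over $E$. Taking $e=e_0+1$, we find that $\psi^*f\in K(G)^p$ for all $f$.

Thus $d\psi=0$. Consequently $d\sigma^n-1$ is invertible for every $n$, and $G_{\sigma^n}$ is finite. ∎

### 5.3 The confined part

**Theorem 5.3.** *If $\operatorname{Per}(G)$ is dense in $G$, then $C(G)$ is normal in $G$ and $\sigma$ is confined on $C(G)$.*

*Proof.* Normality follows from Lemma 5.1. We prove confinedness by induction on $\dim G$. By the same lemma we may replace $G$ by $C(G)$, so that $G$ is connected and
$$G=[G,\sigma^k]\quad\text{for all }k\ge1.\tag{5.1}$$
Let $F$ and $m$ be as in §2.2, put $\tau=\sigma^m$, and suppose that $F\ne1$.

The group $F$ is normalised by all periodic points, hence by $G$. For $g\in G$ and $x\in F$ we have
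$$gxg^{-1}=\tau(gxg^{-1})=\tau(g)\,x\,\tau(g)^{-1}.\tag{5.2}$$
So $g^{-1}\tau(g)$ centralises $F$, and by (5.1) $F$ is central. The group $G/F$ has dense periodic points and satisfies (5.1). By induction, $\sigma$ is confined on $G/F$.

Suppose that $G$ is perfect. Then $F$ lies in the radical of $G$, so (Q1) and Lemma 5.2 show that $\sigma$ is confined on $G$. This is a contradiction.

Otherwise $H=G_{\rm der}$ has smaller dimension, and it has dense periodic points by Lemma 5.1. By induction $\sigma$ is confined on $C=C(H)$, which is normal in $G$ by Lemma 5.1. The image $H_1$ of $H$ in $G/F$ is connected and $\sigma$ is confined on it. So (Q1) gives $H_1=[H_1,\sigma^k]$ for all $k$. Hence every term of the series defining $C$ maps onto $H_1$, and $H\subseteq CF$.

Put $G'=G/C$, and let $F'$ be the image of $F$. All commutators of $G'$ lie in $F'$, which is central and fixed pointwise by $\tau$. If $x\in G'$ is fixed by $\tau^k$, then $y\mapsto[x,y]$ is a homomorphism $G'\to F'$ satisfying
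$$[x,\tau^k(y)]=\tau^k([x,y])=[x,y].$$
By (5.1) this homomorphism is trivial. Thus all periodic points of $G'$ are central, and by density $G'$ is commutative.

Now (5.1) says that $\tau-1$ is surjective on $G'$, so its kernel is finite. The connected group $F'$ lies in this kernel and is therefore trivial. This means that $F\subseteq C$, which contradicts confinedness on $C$. ∎

## 6. The main theorem

In this section, we count components on the quotient $G/C(G)$ and then assemble the general formula.

### 6.1 Quasi-unipotent endomorphisms

Call $\sigma$ *quasi-unipotent* on $H$ if there are stable normal subgroups $H^0=H_0\supseteq H_1\supseteq\dots\supseteq H_l=1$ of $H$ such that some power of $\sigma$ is trivial on $H/H^0$ and on every $H_i/H_{i+1}$.

**Lemma 6.1.** *In this situation there are an integer $m\ge1$ and a stable normal semiabelian subgroup $J$ of $H$, central in $H^0$, such that $\sigma^m$ is trivial on $H/J$ and $(\sigma^m-1)^l=0$ on $J$.*

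*Proof.* Let $\tau$ be a power of $\sigma$ as in the definition, and put $W=[H,\tau]\subseteq H^0$. The computation (5.2) shows that $W$ centralises every $H_i/H_{i+1}$. So $W$ is nilpotent; this is Kaloujnine's classical argument.

The connected nilpotent affine group $(W^0)_{\rm aff}$ is the product of a torus $T$ and a unipotent group [Bo, 10.6]. By (Q4), $J=T\cdot(W^0)_{\rm ant}$ is semiabelian and $W^0/J$ is unipotent. Hence $J$ is the largest semiabelian subgroup of $W$, so it is stable and normal in $H$. The finite normal subgroups $J[N]$ are centralised by $H^0$, and their union is dense in $J$. Thus $J$ is central in $H^0$.

Unipotent groups in characteristic $p$ have finite exponent, so $W/J$ has finite exponent $e$. Suppose that $\tau^b$ is trivial on $H/H_iJ$, and let $h\in H$. Then $z=h^{-1}\tau^b(h)$ lies in $W\cap H_iJ$. Modulo $H_{i+1}J$, this element is fixed by $\tau$ and satisfies $z^e=1$. Therefore
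$$\tau^{be}(h)\equiv hz^e\equiv h\pmod{H_{i+1}J}.$$
By induction, $\sigma^m:=\tau^{e^l}$ is trivial on $H/J$. Finally, $\sigma^m-1$ maps $J\cap H_i$ into $J\cap H_{i+1}$. ∎

### 6.2 Counting components

**Proposition 6.2.** *If $\sigma$ is quasi-unipotent on $H$, then $\sigma_n(H)=r_nn^{k_n}|n|_p^{s_n}$ with sequences as in Theorem A. They can be chosen so that either $(s_n)$ is not identically zero or $(k_n)$ is identically zero.*

*Proof.* Take $J$ and $m$ from Lemma 6.1, and write $J$ additively. Fix a divisor $d$ of $m$ and put $\tau=\sigma^d$. Consider those $n=dq$ for which $\gcd(n,m)=d$; then $q$ is coprime to $m/d$. Put $Q_q(t)=1+t+\dots+t^{q-1}$.

Let $H'$ be the preimage in $H$ of $(H/J)_\tau=(H/J)_{\sigma^n}$. It contains $H_{\sigma^n}$. The map
$$\delta\colon H'\to J,\qquad\delta(h)=h^{-1}\tau(h),$$
commutes with $\tau$, and its fibres are the cosets $H_\tau h$. Also $h^{-1}\tau^q(h)=Q_q(\tau)\delta(h)$. Hence
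$$[H_{\sigma^n}:H_\tau]=\#\{y\in\delta(H'):Q_q(\tau)y=0\}.\tag{6.1}$$

Since $J$ is central in $H^0$, we have $\delta(hg)=\delta(h)+\delta(g)$ for $h\in H'$ and $g\in(H')^0$. So $B=\delta((H')^0)$ is a $\tau$-stable semiabelian subgroup of $J$, and $\delta(H')$ is the preimage of a finite set $Y\subseteq J/B$. As $B$ contains $\delta(J)=(\tau-1)J$, the map $Q_q(\tau)$ is multiplication by $q$ on $J/B$. Neither $B$ nor $Y$ depends on $q$.

Factor $(t^{m/d}-1)^l$ into cyclotomic polynomials, and apply the factors to $B$ one after another. This filters $B$ by connected $\tau$-stable subgroups such that each quotient is killed by some $\Phi_j(\tau)$ with $j\mid m/d$. There are two cases.

- If $j>1$, choose $q'\ge1$ with $qq'\equiv1\pmod j$. Then $Q_q(t)Q_{q'}(t^q)=Q_{qq'}(t)\equiv1\pmod{\Phi_j}$. So $Q_q(\tau)$ is an automorphism of the quotient.
- If $j=1$, then $Q_q(\tau)$ is multiplication by $q$. Let the quotient have toric dimension $u$, abelian dimension $g$ and $p$-rank $f\le g$. The map is then surjective, with kernel of order $q^{u+2g}|q|_p^{u+2g-f}$.

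It follows that $Q_q(\tau)$ is surjective on $B$, with kernel of order $q^{b_d}|q|_p^{b'_d}$, where the integers $b_d,b'_d$ do not depend on $q$ and satisfy $b_d/2\le b'_d\le b_d$. Put $\gamma_d(q)=\#\{y\in Y:qy=0\}\ge1$. Then the index (6.1) equals $\gamma_d(q)q^{b_d}|q|_p^{b'_d}$. In particular it is finite, so $H_{\sigma^n}$ and $H_\tau$ have the same identity component. We obtain
$$\sigma_n(H)=\sigma_d(H)\,\gamma_d(n/d)\,(n/d)^{b_d}\,|n/d|_p^{b'_d},\qquad d=\gcd(n,m).$$

Let $M$ be a common multiple of the orders of the torsion elements in the finitely many sets $Y$. Then $\gamma_d(n/d)$ depends only on $\gcd(n,mM)$. This gives the required form, after adjusting the period of $(s_n)$ as in §2.2.

If $b_m>0$, then $s_m=b'_m>0$. If $b_m=0$, the indices $[H_{\sigma^{mq}}:H_{\sigma^m}]$ are bounded, so $\operatorname{Per}(H)=H_{\sigma^{m'}}$ for some $m'$. In that case $(\sigma_n(H))$ is itself a gcd sequence, and we take $k_n=s_n=0$. ∎

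### 6.3 Proof of Theorems A and B(1)

Replacing $G$ by the closure of $\operatorname{Per}(G)$ changes none of the groups $G_{\sigma^n}$. So we may assume that the periodic points are dense. Put $C=C(G)$ and $H=G/C$. By Lemma 5.1 and the definition of $C$, the map $\sigma$ is quasi-unipotent on $H$. By Theorem 5.3, it is confined on $C$.

By (2.1), the map $G_{\sigma^n}\to H_{\sigma^n}$ is surjective with finite kernel $C_{\sigma^n}$. It therefore maps identity component onto identity component, and
$$\sigma_n(G)=\frac{\sigma_n(C)\,\sigma_n(H)}{\#\bigl(C\cap(G_{\sigma^n})^0\bigr)}.$$
The denominator is a gcd sequence by (2.2). The factors of the numerator are given by Propositions 4.1 and 6.2. The former also gives the claim about confined $\sigma$ and the admissibility statement. The latter gives the claim about $(k_n)$ when $(s_n)$ vanishes. ∎

## 7. The dichotomy for the zeta function

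In this section, we prove Theorem C. Both kinds of sequence considered there have the form $a_n=|d_n|c^nn^{k_n}h(n)$, with $h$ as in (1.2).

### 7.1 The undistorted case

For FAD-systems this case is in [BCH, §11.3], and the same argument applies to $(\sigma_n)$. Indeed, $k_n=0$ by Theorem A, and $r_n=\sum_{j\mid n}\rho_j$ for finitely many nonzero rationals $\rho_j$. Hence $\zeta(z)=\prod_j\zeta_j(z^j)^{\rho_j/j}$, where $\zeta_j$ is the zeta function of $(|d_{jn}|c^{jn})_n$. Each $\zeta_j$ is rational [BCH, §2.3].

### 7.2 A compact group

From now on $(a_n)$ is distorted. The eigenvalues of $A$ on the unit circle come in conjugate pairs. So
$$|d_n|c^n=\Lambda^n\bigl(u_n+O(\theta^n)\bigr),\qquad u_n=\prod_{\{\xi,\bar\xi\},\ |\xi|=1}(2-\xi^n-\xi^{-n})>0,$$
for some $\theta<1$. Expand the product as $u_n=v_n+\sum_jc_j\eta_j^n$, where $(v_n)$ is periodic and the $\eta_j$ have modulus $1$ and are not roots of unity.

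Let $m$ be a common multiple of the primes in $S$, of the period of $(v_n)$, and of the periods of all the gcd sequences. Then $v_n$ is the mean of $u$ along the progression $n+m\mathbf Z_{\ge0}$. Along this progression $u$ is a nonzero trigonometric polynomial, so $u^2$ has positive mean. Since $u^2\le(\sup u)\,u$, we get $v_n>0$.

Let $\mathcal D$ be the closure of $\mathbf Z$ in $\mathbf Z/m\mathbf Z\times\prod_{p\in S}\mathbf Z_p$. The periodic sequences above extend to locally constant functions on $\mathcal D$. The function $h$ extends continuously, and it is locally constant at every point whose $p$-adic coordinates are all nonzero.

Choose $p$ and $n_0$ with $(s_{p,n_0},t_{p,n_0})\ne(0,0)$, and let $x^*\in\mathcal D$ be a limit point of the sequence $(n_0p^j)$. The periods of $s_p$ and $t_p$ are coprime to $p$, so these functions take the same values at $x^*$ as at $n_0$. Since $x^*_p=0$, we have $h(x^*)=0$. But $h$ is positive on the dense set of positive integers. Therefore
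$$h\text{ is not locally constant at }x^*.\tag{7.1}$$

### 7.3 The natural boundary

Let $\mathbf 1_k$ be the indicator function of the set where $k_n=k$. By (7.1), there is a largest $k$ for which $g=v\,h\,\mathbf 1_k$ is not locally constant on $\mathcal D$. For $k'>k$ the function $h\mathbf 1_{k'}$ is periodic, and $(|d_n|)$ is a linear recurrence sequence. Hence $\sum a_n\Lambda^{-n}z^n$ is the sum of a rational function and
$$\Psi(z)=\sum_{n:\,k_n\le k}a_n\Lambda^{-n}z^n.$$

Identify a character of $\mathcal D$ with the root of unity $\omega$ that it assigns to $1$, and let $\hat g(\omega)$ be the corresponding Fourier coefficient. The function $h\mathbf 1_k$ is a uniform limit of periodic functions, and the product of $\eta_j^n$ with a periodic function has mean zero. So the sequence $u_nh(n)\mathbf 1_k(n)\omega^{-n}$ has mean $\hat g(\omega)$. The terms of $\Psi$ with $k_n<k$ contribute $O((1-|z|)^{-k})$. Partial summation now gives
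$$\lim_{\rho\to1^-}(1-\rho)^{k+1}\,\Psi(\rho\omega^{-1})=k!\,\hat g(\omega).\tag{7.2}$$

The set $\Omega=\{\omega:\hat g(\omega)\ne0\}$ is infinite, because $g$ is continuous but not locally constant. For an integer $j\equiv1\pmod m$, multiplication by $j$ is an automorphism of $\mathcal D$ that preserves $g$. Hence $\hat g(\omega^j)=\hat g(\omega)$. So with each $\omega$, the set $\Omega$ contains the whole coset $\omega\langle\omega^m\rangle$. These cosets are arbitrarily large, and so $\Omega$ is dense in the unit circle.

By (7.2), $\Psi$ is unbounded along a dense set of radii. It therefore has no meromorphic continuation across any arc of the unit circle. The same holds for $\sum a_nz^n=z\zeta'(z)/\zeta(z)$ on the circle $|z|=1/\Lambda$, and hence for $\zeta$. This proves Theorem C. ∎

## 8. The set of accumulation points

In this section, we prove Theorem D, keeping the notation of §7.2. For a hyperbolic system with $\Lambda>1$, it is shown in [BCH, §§12.2 and 12.4] that
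$$\mathcal L_f=\varphi(\mathcal D),\qquad\varphi(x)=\sum_{\ell\ge0}h(x-\ell)\Lambda^{-\ell}.$$
In particular, $\mathcal L_f$ is nonempty and compact.

*The dimension is zero.* There is an integer $E$ such that every nontrivial factor $|y|_p^sp^{-t|y|_p^{-1}}$ of $h$ is at most $\Lambda^{-N}$ when $\operatorname{ord}_py\ge EN$. So, up to an error $O(\Lambda^{-N})$, the value $\varphi(x)$ is determined by $x\bmod m$ and the numbers
$$\min\bigl(\operatorname{ord}_p(x_p-\ell),\,EN\bigr)\qquad(p\in S,\ 0\le\ell<N).$$
Let $p^j$ be the least power of $p$ that is at least $N$. The class of $x_p$ modulo $p^j$ determines these numbers for all $\ell<N$ with at most one exception. Thus each prime gives $O(N^2)$ possibilities.

Consequently $\mathcal L_f$ is covered by $O(N^{2\#S})$ intervals of length $O(\Lambda^{-N})$. It has box dimension zero, and so it is totally disconnected.

*There are no isolated points.* If there were one, $\varphi$ would be constant on a coset $x+M\mathcal D$ for some $M\ge1$. Then
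$$\varphi(y)-\Lambda^{-M}\varphi(y-M)=\sum_{\ell=0}^{M-1}h(y-\ell)\Lambda^{-\ell}\tag{8.1}$$
would also be constant on that coset.

For each $p'\in S\setminus\{p\}$, add an element of $m\mathbf Z_{p'}$ to the $p'$-coordinate of $x^*$ so that this coordinate is not in $\mathbf Z$. This preserves (7.1). Choose $0\le\ell_0<M$ with $y=x^*+\ell_0\in x+M\mathcal D$. For $\ell\ne\ell_0$, the coordinates of $y-\ell$ at all primes of $S$ are nonzero. So exactly one summand in (8.1) fails to be locally constant at $y$, which is a contradiction.

A nonempty compact totally disconnected subset of $\mathbf R$ without isolated points is a Cantor set. ∎

## 9. Open problems

Theorem B determines the pairs $(c,(t_n))$ that occur in (1.1). We have not determined which tuples of the remaining parameters occur. We also do not know whether $\mathcal L_f$ is a finite union of closed intervals for every nonhyperbolic FAD-system.
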